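\documentclass[amsmath,amssymb,aps,prl,onecolumn]{revtex4}

\newcommand{\kvec}{\mathbf{k}}
\newcommand{\uvec}{\mathbf{u}}
\newcommand{\rvec}{\mathbf{r}}
\newcommand{\Pvec}{\mathbf{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ave}[1]{\left\langle #1\right\rangle}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}
\title{A Second Universality Class in Epitaxial Surface Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Villain-Lai-Das Sarma (VLDS) equation admits a second quadratic non-linearity, which has been associated with mounding. At one loop the ratio of the two couplings does not flow, so the stability of the VLDS class has remained undecided. We calculate this flow at two loops, in closed form. The VLDS fixed point is stable, but it is not the only stable one. In $4-\epsilon$ dimensions there is a second, at which the mounding term survives and whose exponents differ at order $\epsilon^2$. On a two-dimensional substrate with noise spectrum $k^{2-\epsilon}$ the second class differs already at first order, with $\alpha=0.2707\epsilon$ and $z=4-0.4586\epsilon$.
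\end{abstract}

\maketitle

A crystal grown by molecular-beam epitaxy (MBE) relaxes by surface diffusion, and its roughening is usually assigned to the universality class of the Villain-Lai-Das Sarma (VLDS) equation \cite{Villain,LaiDasSarma,Krug}. Sherman and Pruessner \cite{SP} pointed out that on substrates of dimension $d>1$ this equation omits an equally relevant non-linearity, which they associated with mound formation. Their one-loop calculation turns the VLDS fixed point into a line of fixed points. It does not decide whether the additional term survives on large scales, or whether the VLDS class is stable at all. In the following both questions are answered at two loops. The line breaks up into isolated fixed points, of which two are stable: that of VLDS and a new one. The equation studied is
\begin{equation}\label{eq:model}
\partial_t\phi=\nu_2\nabla^2\phi-\nu_4\nabla^4\phi+\lambda_{22}\nabla^2(\nabla\phi)^2
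+\kappa\Big[\nabla\cdot(\nabla\phi\,\nabla^2\phi)-\tfrac12\nabla^2(\nabla\phi)^2\Big]+\eta ,
\end{equation}
where $\phi(\rvec,t)$ is the height and $\eta$ is Gaussian noise, white in time, with spatial spectrum $2\Gamma^2|\kvec|^{2\rho}$. This is the theory of Ref.~\cite{SP} without its cubic coupling $\lambda_{13}$. The critical theory has $\nu_2=0$, and a positive $\nu_2$ serves only as an infrared regulator. As is customary for the VLDS class, stability is meant within the subspace $\nu_2=\lambda_{13}=0$, which is closed under renormalisation.

Both non-linearities are marginal at $\epsilon=4-d-2\rho=0$. We carry out two expansions:
\begin{equation*}
\text{(I)}\quad d=4-\epsilon,\ \ \rho=0;\qquad\qquad
\text{(II)}\quad d=2,\ \ \rho=1-\epsilon/2 .
\end{equation*}
The first is that of Ref.~\cite{SP}. The second keeps the physical substrate and varies the noise correlations, a device familiar from other growth problems \cite{Medina}. At $\epsilon=0$ it is the model with conserved noise. Both reach two-dimensional MBE at $\epsilon=2$. The dimensionless couplings are
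\begin{equation}\label{eq:couplings}
\chi=\frac{\kappa}{\lambda_{22}},\qquad
\psi=\frac{\Gamma^2\lambda_{22}^2}{N\nu_4^3}\,\mu^{-\epsilon},
\end{equation}
with $\mu$ an inverse length, $N=(4\pi)^2$ in (I) and $N=2\pi$ in (II).

For $\kappa=0$ the one-loop roughness and dynamic exponents are $\alpha=\epsilon/3$ and $z=4-\epsilon/3$ \cite{SunGuoGrant,LaiDasSarma}. Janssen \cite{Janssen} showed that $\lambda_{22}$ is renormalised at two loops and gave the resulting corrections numerically. The $\kappa$ term on its own was proposed by Escudero \cite{Escudero}, and it is never renormalised \cite{EscuderoKorutcheva,SP}. For conserved noise, Caballero, Nardini, van Wijland and Cates \cite{Caballero} treated both terms together and found lines of fixed points bordered by runaway flows. They noted that the couplings would renormalise at higher order. \v{S}kult\'ety and Honkonen \cite{SkultetyHonkonen} added the cubic term and showed that it is not generated when initially absent. To our knowledge, all work on the two terms together stops at one loop. The vertex calculation below extends Janssen's, in which the cancellations and the quantities $W$ and $\Pvec$ used here already appear for $\kappa=0$. We organise it through equal-time cumulants, as is done in turbulence theory \cite{Orszag}.

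The structure of the field theory \cite{Janssen76,DeDominicis} follows from writing the non-linear terms of Eq.~(\ref{eq:model}) as a double divergence,
\begin{equation}\label{eq:stress}
\tau\,\nabla^2(\nabla\phi)^2+\kappa\,\partial_i\partial_j\Big[\partial_i\phi\,\partial_j\phi-\frac{\delta_{ij}}{d}(\nabla\phi)^2\Big],
\qquad \tau=\lambda_{22}-\Big(1-\frac1d\Big)\kappa .
\end{equation}
Every external response leg therefore carries two gradients and every external $\phi$ leg at least one. At $\epsilon=0$ the field $\phi$ is dimensionless, and a term with one response field is marginal when it has four gradients. Hence only $\nu_4$, $\tau$ and $\kappa$ need counterterms. The noise is not renormalised, and neither $\nu_2$ nor $\lambda_{13}$ is generated. We use minimal subtraction and write $\gamma_4$, $\gamma_\tau$, $\gamma_\kappa$ and $\gamma_{22}$ for the logarithmic $\mu$-derivatives of the renormalised parameters at fixed bare ones. At any fixed point,
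\begin{equation}\label{eq:exponents}
z=4+\gamma_4,\qquad \alpha=(\epsilon+\gamma_4)/2 .
\end{equation}

The vertex counterterms carry exactly one gradient on each $\phi$, so they can be read off from a surface of constant tilt $\uvec$. Replacing $\phi$ by $\uvec\cdot\rvec+\phi$ and averaging turns $\partial_i\phi\,\partial_j\phi$ in Eq.~(\ref{eq:stress}) into $u_iu_j+R_{ij}(\uvec)$, where $R_{ij}=\ave{\partial_i\phi\,\partial_j\phi}$ is the equal-time covariance of the slope fluctuations. By isotropy, the part of $R_{ij}$ of order $u^2$ consists of a trace and a traceless term. These renormalise $\tau$ and $\kappa$ respectively, and do so multiplicatively. Thus the VLDS line $\kappa=0$ and the \emph{traceless line} $\tau=0$ are invariant to all orders.

The tilt drops out of the $\kappa$ term in Eq.~(\ref{eq:model}), which equals $\kappa[(\nabla^2\phi)^2-(\partial_i\partial_j\phi)^2]$. Its only effect on the fluctuations is the linear term $2\lambda_{22}\uvec\cdot\nabla\nabla^2\phi$. This term is dispersive and leaves the Gaussian equal-time spectrum unchanged. Consequently neither vertex is renormalised at one loop, and $\chi$ does not flow at that order.

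To reach two loops we need the first correction to the spectrum. Set $\nu_4=\Gamma=\lambda_{22}=1$, as these can be restored through $\psi$. For a triad $\kvec_1+\kvec_2+\kvec_3=0$ define
\begin{gather*}
x_i=\kvec_i^2,\qquad \Delta=x_1x_2-(\kvec_1\cdot\kvec_2)^2,\qquad
\Pi=x_1x_2x_3,\qquad S=\sum_i x_i^2,\qquad \Pvec=\sum_i x_i\kvec_i,\\
V_1=x_1\,\kvec_2\cdot\kvec_3+\chi\Delta\quad\text{(and cyclically)},\qquad
W=\sum_i x_i^{d/2}V_i .
\end{gather*}
Here $V_i$ is the vertex with its response leg on $\kvec_i$, and the Gaussian spectrum at $\epsilon=0$ is $C_i=x_i^{-d/2}$. Stationarity of the second cumulant $C$ and the third cumulant $T$ requires
\begin{equation}\label{eq:hierarchy}
x_1^2\,C(\kvec_1)=x_1^{\rho}+\Real\int_{\kvec_2}V_1T,\qquad
(S+2i\,\uvec\cdot\Pvec)\,T=2(V_1C_2C_3+V_2C_3C_1+V_3C_1C_2)=\frac{2W}{\Pi^{d/2}},
\end{equation}
where $\int_{\kvec}=\int\dd^dk/(2\pi)^d$. The second equation holds to first order in the vertices, which is all that is needed. The one-loop counterterm of $\nu_4$ changes $C$ by an amount independent of $\uvec$ and does not contribute. At order $u^2$, therefore,
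\begin{equation}\label{eq:R}
R_{ij}=-8\int_{\kvec_1}\int_{\kvec_2}\frac{V_1W\,k_{1i}k_{1j}\,(\uvec\cdot\Pvec)^2}{x_1^2\,\Pi^{d/2}S^3}.
\end{equation}
As $\kvec_i\to0$, both $W$ and $\Pvec^2$ are $O(x_i)$, while $V_1$ is $O(x_1)$ for $i=1$ and $O(\sqrt{x_i})$ otherwise. The integrand thus stays bounded and there are no subdivergences. We write the simple pole of Eq.~(\ref{eq:R}) as
\begin{equation}\label{eq:m}
R_{ij}=\frac{\psi^2}{2\epsilon}\Big[m_0\,\frac{\delta_{ij}u^2}{d}+m_2\Big(u_iu_j-\frac{\delta_{ij}u^2}{d}\Big)\Big],
\qquad\text{so that}\qquad \gamma_\tau=-m_0\psi^2,\quad \gamma_\kappa=-m_2\psi^2 .
\end{equation}
Averaging over rotations of the triad replaces $k_{1i}k_{1j}(\uvec\cdot\Pvec)^2$ by $x_1\Pvec^2/d$ in $m_0$, and by
\begin{equation}\label{eq:project}
\frac{2\big[(\kvec_1\cdot\Pvec)^2-x_1\Pvec^2/d\big]}{(d-1)(d+2)}
=\frac{2\big[(1-1/d)\,x_1\Pvec^2-(x_2-x_3)^2\Delta\big]}{(d-1)(d+2)}
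\end{equation}
in $m_2$. The equality follows from $\Pvec=(x_1-x_3)\kvec_1+(x_2-x_3)\kvec_2$.

The remaining integrals are elementary in suitable coordinates. Put
\begin{equation*}
x_j=\frac{\sigma}{3}\Big[1+\sqrt{1-y}\,\cos\Big(\theta+\frac{2\pi j}{3}\Big)\Big],\qquad
y=s^2,\quad 0\le s\le1,\qquad g=3-y,\qquad h=3+y .
\end{equation*}
At $\sigma=1$,
\begin{equation*}
\Delta=\frac{y}{12},\qquad S=\frac g6,\qquad \Pi=\frac{E}{108},\qquad E=1+3y+(1-y)^{3/2}\cos3\theta .
\end{equation*}
The measure is $\dd^dk_1\dd^dk_2=\frac18\Omega_d\Omega_{d-1}\Delta^{(d-3)/2}\dd x_1\dd x_2\dd x_3$, with $\Omega_d$ the area of the unit sphere in $\mathbb{R}^d$, and $\dd x_1\dd x_2\dd x_3=(\sqrt3/18)\,\sigma^2\dd\sigma\,s\,\dd s\,\dd\theta$. For a logarithmically divergent integrand $F$, the $\sigma$ integral supplies a factor $1/\epsilon$, and the pole is
\begin{equation}\label{eq:pole}
\int_{\kvec_1}\int_{\kvec_2}F\ \longrightarrow\ \frac{1}{2\epsilon}\,\frac{c_d}{N^2}\int_0^1\dd s\,s^{d-2}\ave{F}_{\sigma=1},
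\qquad c_4=\frac19,\quad c_2=\frac16 .
\end{equation}
From here on $\ave{\cdot}$ denotes the average over $\theta$.

We symmetrise Eq.~(\ref{eq:R}) over the three legs, using $V_i=x_i(x_i-\frac12)+\chi\Delta$, $\sum_{i<j}x_ix_j=\Delta+\frac14$ and $(x_2-x_3)^2=2x_1-3x_1^2-4\Delta$. This gives
\begin{gather*}
\Pvec^2=\frac{X}{12},\qquad
\sum_i\frac{V_i}{x_i}=\frac14\Big(\frac{3\chi yh}{E}-2\Big),\qquad
\sum_{\rm cyc}\frac{V_1(x_2-x_3)^2}{x_1^2}=\frac{2Y+3\chi yZ}{4},\\
X=E-4y,\qquad Y=\frac{3yh}{E}-2-y,\qquad Z=\frac{2(3+5y)}{E}-\frac{3yh^2}{E^2}-1 ,\\
\text{(I)}\quad 216\,W=w=5E-3y(9-y)+3\chi yg,\qquad\quad
\text{(II)}\quad 36\,W=w=E+3y(\chi-2).
\end{gather*}
Equations (\ref{eq:R})--(\ref{eq:pole}) then become
\begin{gather}
\text{(I)}\quad m_0=-18J,\quad m_2=-6J+8H;\qquad\quad
\text{(II)}\quad m_0=-3J,\quad m_2=-\tfrac32J+3H;\label{eq:mJH}\\
J=\int_0^1\frac{s^{d-2}\dd s}{g^3}\ave{\frac{wX}{E^{d/2}}\Big(\frac{3\chi yh}{E}-2\Big)},\qquad
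H=\int_0^1\frac{s^{d}\,\dd s}{g^3}\ave{\frac{w\,(2Y+3\chi yZ)}{E^{d/2}}}.\label{eq:JH}
\end{gather}

The $\theta$ averages follow from $\ave{E^{-n-1}}=(sh)^{-n-1}\mathcal{P}_n\big((1+3y)/(sh)\big)$, where $\mathcal{P}_n$ is the Legendre polynomial. With $X_n=\ave{XE^{-n}}$, and likewise for $Y$ and $Z$,
\begin{gather*}
X_0=1-y,\qquad X_1=1-\frac{4s}{h},\qquad X_2=\frac{(1-y)(5-y)}{sh^3},\qquad X_3=\frac{(1-y)(3+18y-5y^2)}{s^3h^5},\\
Y_0=3s-2-y,\qquad Y_1=-\frac{(1-y)g}{sh^2},\qquad Y_2=-\frac{(1-y)(3+22y-9y^2)}{2s^3h^4},\\
Z_0=\frac1s-1,\qquad Z_1=\frac{(1-y)(3+14y-y^2)}{2s^3h^3},\qquad Z_2=\frac{(1-y)(3+15y+57y^2-11y^3)}{2s^5h^5}.
\end{gather*}
Only two transcendental numbers will occur,
\begin{equation*}
\ell=\ln2=0.6931472,\qquad \Lambda=\frac{\ln(2+\sqrt3)}{\sqrt3}=0.7603460 .
\end{equation*}
The terms of Eq.~(\ref{eq:JH}) that are even in $s$ reduce to $U_n=\int_0^1y^ng^{-3}\dd s$, with $48U_0=2+\Lambda$, $48U_1=2-\Lambda$ and $48U_2=9\Lambda-6$. The odd terms are rational integrals over $y$, which the substitution $v=g/h$ turns into integrals of Laurent polynomials over $\frac12\le v\le1$. Write $J=\sum_nJ_n\chi^n$, $H=\sum_nH_n\chi^n$ and $\{f\}=\int_{1/2}^1(1-v)(2v-1)f\,\dd v$. In case (I),
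\begin{align*}
J_0&=-10U_1+\frac1{36}\int_{1/2}^1\frac{(1-v)(9+6v+4v^2+16v^3)}{v^3}\,\dd v=\frac{15\Lambda-9-4\ell}{72},\\
J_1&=\frac1{36}\Big\{\frac{1-6v-16v^2+24v^3}{v^3}\Big\}=\frac{5-8\ell}{72},\\
J_2&=\frac1{24}\Big\{\frac{1+8v-8v^2}{v^2}\Big\}=\frac{11-15\ell}{72},\\
H_0&=-\frac1{72}\Big\{\frac{1-2v-16v^2+24v^3}{v^3}\Big\}=\frac{11-16\ell}{144},\\
H_1&=\frac1{36}\Big\{\frac{(1-v)(1-6v-12v^2+16v^3)}{v^3}\Big\}=\frac{35-51\ell}{108},\\
H_2&=\frac1{144}\Big\{\frac{11+18v-60v^2+32v^3}{v^2}\Big\}=\frac{15\ell-10}{144}.
\end{align*}
In case (II), with all integrals over $0\le y\le1$,
\begin{align*}
J_0&=14U_1-2U_0-24\int\frac{y\,\dd y}{g^3h}=\frac{\ell-\Lambda}{3},\\
J_1&=3(U_1+U_2)-6\int\frac{y(1+y)\,\dd y}{g^3h}-2J_2=\frac{7+12\Lambda-24\ell}{24},\\
J_2&=\frac92\int\frac{y(1-y)(5-y)\,\dd y}{g^3h^2}=\frac{20\ell-13}{48},\\
H_0&=-4U_1-2U_2+3\int\Big[\frac{1}{g^3}+\frac{2(1-y)}{g^2h^2}\Big]y\,\dd y=\frac{12\ell-7\Lambda-3}{24},\\
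H_1&=-3U_2+\frac32\int\Big[\frac{1}{g^3}-\frac{2(1-y)}{g^2h^2}\Big]y\,\dd y-2H_2=\frac{34-27\Lambda-20\ell}{48},\\
H_2&=\frac94\int\frac{y(1-y)(3+14y-y^2)\,\dd y}{g^3h^3}=\frac{8\ell-5}{96}.
\end{align*}

The beta-functions can now be assembled. Since $\lambda_{22}=\tau+(1-1/d)\kappa$, we have $\gamma_{22}=-[m_0-(1-1/d)\chi Q]\psi^2$ with $Q=m_0-m_2$. Hence
\begin{equation}\label{eq:beta}
\beta_\chi=\chi\Big[1-\Big(1-\frac1d\Big)\chi\Big]Q(\chi)\,\psi^2+O(\psi^3),\qquad
\beta_\psi=(-\epsilon-3\gamma_4+2\gamma_{22})\,\psi ,
\end{equation}
where $d$ stands for $4$ or $2$ and
\begin{align}
\text{(I)}\quad Q&=\frac{16+28\ell-45\Lambda}{18}+\frac{276\ell-185}{54}\chi-\frac{23-30\ell}{18}\chi^2
=0.066253+0.116826\chi-0.122532\chi^2,\label{eq:QI}\\
\text{(II)}\quad Q&=\frac{3+11\Lambda-16\ell}{8}+\frac{44\ell+15\Lambda-41}{16}\chi-\frac{14\ell-9}{16}\chi^2
=0.034181+0.056479\chi-0.044004\chi^2.\label{eq:QII}
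\end{align}
The one-loop propagator gives $\gamma_4=-A(\chi)\psi+O(\psi^2)$, where, in the present notation \cite{SP,Caballero},
\begin{equation}\label{eq:A}
\text{(I)}\quad A=1+3\chi-\tfrac52\chi^2,\qquad\quad
\text{(II)}\quad A=\big(1+\tfrac32\chi\big)\big(1-\tfrac12\chi\big).
\end{equation}
The one-loop line of fixed points is $\psi=\epsilon/(3A)$. It exists for $\epsilon>0$ in the window $A>0$, which is $-0.272<\chi<1.472$ in (I) and $-2/3<\chi<2$ in (II).

A fixed point that tends to zero coupling as $\epsilon\to0^+$ must do so along a zero of the leading term of $\beta_\chi$. The candidates are $\chi=0$, the traceless line, the two roots of $Q$, and the line $\lambda_{22}=0$. The last of these lies outside the window and carries no fixed point. So does the root $\chi=-0.400$ of Eq.~(\ref{eq:QI}). Each simple zero $\chi^*$ inside the window gives one fixed point. There $\beta_\psi=0$ implies $3\gamma_4=-\epsilon+2\gamma_{22}$ exactly, so the two-loop term of $\gamma_4$ is not needed. In Janssen's notation,
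\begin{equation}\label{eq:delta}
\alpha=\frac\epsilon3-\delta,\qquad z=4-\frac\epsilon3-2\delta,\qquad
\delta=\frac{m_0-(1-1/d)\chi Q}{27A^2}\bigg|_{\chi^*}\epsilon^2+O(\epsilon^3).
\end{equation}
The stability matrix has the eigenvalues $\epsilon+O(\epsilon^2)$ and $\omega=\partial_\chi\beta_\chi+O(\epsilon^3)$, and the fixed point is infrared stable if $\omega>0$. The results are collected in Table~\ref{tab:fp}.

\begin{table}
\caption{\label{tab:fp}All fixed points with $\psi^*=O(\epsilon)$, $\psi^*>0$. Expansion (II) has one more, stable fixed point at $\chi^*=2$ with $\psi^*=O(\sqrt\epsilon)$, Eq.~(\ref{eq:new}).}
\begin{ruledtabular}
\begin{tabular}{ccccl}
Expansion & $\chi^*$ & $\delta/\epsilon^2$ & $\omega/\epsilon^2$ & Character\\ \hline
(I) & $0$ & $0.003402$ & $+0.00736$ & stable (VLDS)\\
(I) & $4/3$ & $0.000178$ & $-0.00151$ & saddle (traceless)\\
(I) & $1.353$ & $0.0000596$ & $+0.00205$ & stable (new)\\
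(II) & $-0.448$ & $0.00639$ & $-0.0365$ & saddle\\
(II) & $0$ & $0.002489$ & $+0.00380$ & stable (VLDS)\\
(II) & $1.732$ & $0.00257$ & $-0.0106$ & saddle
\end{tabular}
\end{ruledtabular}
\end{table}

At $\chi^*=0$ we obtain $\delta=(9+4\ell-15\Lambda)\epsilon^2/108=0.01361(\epsilon/2)^2$ in (I) and $\delta=(\Lambda-\ell)\epsilon^2/27=0.002489\epsilon^2$ in (II). These are Janssen's numerical values for non-conserved and conserved noise \cite{Janssen}, which checks the method and its normalisation. Since $Q(0)>0$, the VLDS fixed point is stable against $\kappa$ in both expansions. In (I) its basin of attraction, for weak coupling and small $\epsilon$, is $-0.272<\chi<4/3$. The rest of the window, $4/3<\chi<1.472$, flows to the new fixed point at $\chi^*=1.353$. The order of these two close zeros is fixed by $Q(4/3)=(1836\ell-405\Lambda-964)/162=0.004186>0$.

In (II) the basin of the VLDS fixed point is $-0.448<\chi<1.732$. Below it the flow is carried out of the window. Above it the flow approaches the traceless line $\chi=2$, on which the non-linearity is just $\kappa\nabla\cdot(\nabla\phi\,\nabla^2\phi)$. This line lies exactly at the edge of the window, $A(2)=0$. Its fate is therefore decided by the two-loop term of $\gamma_4=-a\psi^2+O(\psi^3)$, which we calculate next.

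Represent two-dimensional wave vectors by complex numbers, so that $x_i=k_i\bar k_i$. At $\chi=2$ the vertex that combines $p$ and $q$ into $k=p+q$ is $V(k;p,q)=\Real(k^2\bar p\bar q)$. Moreover $W=3\Pi$, so that Eq.~(\ref{eq:hierarchy}) gives $T=6/S$ at zero tilt. No one-loop subdiagram has a pole on this line. The two-loop pole is thus simple and its residue can be evaluated at $\epsilon=0$.

Impose a small static background of amplitude $\Phi$ and wave vector $K$. It adds $2\Phi V(k;K,k-K)\phi_{k-K}$ to the equation for $\phi_k$. The correction to $-\nu_4|K|^4\Phi$ is the mean of the non-linearity,
\begin{equation}\label{eq:mean}
\int_p\tfrac12\big(K^2\bar p\bar q+\bar K^2pq\big)\,C(p,q),\qquad p+q=K,
\end{equation}
where $C(p,q)$ is the equal-time cumulant of $\phi_p$ and $\phi_q$. By isotropy and reflection symmetry, the two terms contribute equally, and it suffices to find the coefficient of $\bar K^2$ in $\int_p\bar p\bar q\,C$. We extract it by treating $K$ and $\bar K$ as independent and setting $K=0$.

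Acting on any spectrum proportional to $1/|k|^2$, the background produces a source for $C(p,q)$ proportional to $\bar K(p^3+q^3)/(pq)$. This vanishes because $p+q=K=0$. The Gaussian spectrum thus has no response in this channel, and none is passed on to $T$. The one-loop correction to the spectrum contains no logarithm, since $A(2)=0$. It is again proportional to $1/|k|^2$ and has no response either. Only the action of the background on $T=6/S$ remains. For legs $(q_1,q_2,q_3)=(k_1+K,k_2,k_3)$ with $\sum_ik_i=0$, stationarity gives
\begin{equation}\label{eq:dT}
\delta T=\frac{12\Phi}{S'}\sum_i\frac{V(q_i;K,q_i-K)}{S'_i}
=12\Phi\Big[\frac{\bar KP}{2S^2}+\bar K^2f+O(\bar K^3)\Big],\qquad
f=\frac{\sum_ix_i^2k_i^2-2x_1k_1P}{S^3}-\frac{k_2^2+k_3^2}{2S^2}.
\end{equation}
Here $S'=\sum_j|q_j|^4$, and $S_i'$ is the same sum with $q_i$ replaced by $q_i-K$. The expansion uses $V(q_i;K,q_i-K)=\frac12k_i^2\bar K(\bar q_i-\bar K)$, $S'=S+2\bar Kx_1k_1+O(\bar K^2)$ and $S_i'=S'-2\bar Kx_ik_i+O(\bar K^2)$.

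The cumulant $C(-k_1,k_1+K)$ receives $\int_{k_2}V_1\delta T/(x_1^2+|k_1+K|^4)$ from its first leg, and the second leg contributes equally to Eq.~(\ref{eq:mean}). The weight $\bar p\bar q/(|p|^4+|q|^4)$ equals $-1/(2k_1^2)+O(\bar K^2)$. Hence $\nu_4$ is corrected by
\begin{equation}\label{eq:dnu}
12\int_{k_1}\int_{k_2}\frac{V_1\Real(\bar k_1^2f)}{x_1^2}\ \longrightarrow\ \frac{a\,\psi^2}{2\epsilon}.
\end{equation}
Put $x=x_1$ and $\sigma=1$. Then $V_1=x^2-x/2+2\Delta$, $\kvec_1\cdot\Pvec=3x^2-3x/2+2\Delta$, and $\Real(\bar k_1^2k_j^2)=xx_j-2\Delta$ for $j=2,3$. It follows that
\begin{equation*}
\Real(\bar k_1^2f)=\frac{4\Delta-x+x^2}{2S^2}+\frac{4\Delta^2-\Delta+(\frac14-3\Delta)x+(\frac34+\Delta)x^2-3x^4}{S^3}.
\end{equation*}
The integrand of Eq.~(\ref{eq:dnu}) is bounded, because $\Delta=O(x)$ as $x\to0$. The averages $\ave{x^n}$ for $n=-2,\dots,4$ are
\begin{equation*}
\frac{9}{s^3},\quad\frac3s,\quad1,\quad\frac13,\quad\frac{3-y}{18},\quad\frac{5-3y}{54},\quad\frac{35-30y+3y^2}{648},
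\end{equation*}
and Eq.~(\ref{eq:pole}) yields
\begin{equation}\label{eq:a}
a=2\int_0^1\dd s\Big[\frac{3-9s+8y}{g^2}+\frac{(1-y)(27s-14-11y)}{g^3}\Big]
=2\Big[\frac{6-7\Lambda}{4}+\frac{41\Lambda-35}{24}\Big]=\frac{1-\Lambda}{12}.
\end{equation}

Equation (\ref{eq:mJH}) gives $m_2(2)=(16-21\Lambda)/4$. For small $\xi=\chi-2$ and small $\psi$, the beta-functions (\ref{eq:beta}) therefore reduce to
\begin{gather}
\beta_\psi=\psi\,(-\epsilon-6\xi\psi+b\psi^2),\qquad \beta_\xi=c\,\xi\psi^2,\label{eq:edge}\\
b=3a-2m_2(2)=\frac{41\Lambda-31}{4}=0.04355,\qquad c=-Q(2)=\frac{10-13\Lambda}{4}=0.02888 .\nonumber
\end{gather}
Both constants are positive. There is a fixed point at $\xi=0$, $\psi^*=\sqrt{\epsilon/b}$, with stability eigenvalues $2\epsilon$ and $c\epsilon/b=0.663\epsilon$. It is infrared stable and attracts the whole range $1.732<\chi\le2$. With $\gamma_4=-a\epsilon/b$, its exponents are
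\begin{equation}\label{eq:new}
z=4-\frac{1-\Lambda}{3(41\Lambda-31)}\,\epsilon=4-0.4586\,\epsilon,\qquad
\alpha=\frac{\epsilon+z-4}{2}=0.2707\,\epsilon ,
\end{equation}
up to corrections of order $\epsilon^{3/2}$. The relation $\alpha+z=4$, which the VLDS class violates only at second order, fails here at first order: $\alpha+z=4-0.188\epsilon$.

Equation (\ref{eq:edge}) also bears on conserved noise in two dimensions, $\epsilon=0$. There the one-loop flow runs away for every $\chi>2$ \cite{Caballero}. At two loops, for small $\xi>0$, the coupling $\xi$ decreases towards the infrared along the trajectories $\psi=6\xi/(b-c)+\text{const}\times\xi^{b/c}$. An open part of the runaway region next to $\chi=2$ thus stays at weak coupling and returns to the Gaussian point. Since $b>c$, it does so along $\psi=6\xi/(b-c)$, with $\psi^2\simeq1/(2c\ln L)$ at length scale $L$. Inserting this into $\gamma_4=2\xi\psi-a\psi^2$ shows that $\nu_4$ grows as a power of $\ln L$ with exponent $(3a-b+c)/(6c)=0.261$, instead of the $1/3$ found inside the window. This says nothing about the interior of the runaway region, where the simulations of Ref.~\cite{Caballero} were made.

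These results delimit the suggestion \cite{SP} that the $\kappa$ term can act on all length scales. In the VLDS basin it cannot, as $\chi$ decays like $L^{-\omega}$. The decay is very slow, however. Setting $\epsilon=2$ gives the rough estimates $\omega\approx0.03$ from (I) and $\omega\approx0.015$ from (II), so a finite sample should show a nearly constant $\chi$. In the second basin $\chi$ tends to a non-zero universal value.

The two classes can be told apart without measuring exponents. To leading order the equal-time three-point function has the sign of $\lambda_{22}w$. Now $w>0$ for collinear triads ($y=0$), whereas $w$ has the sign of $3\chi-2$ for equilateral ones ($y=1$, $E=4$). The two configurations thus have opposite signs at the VLDS fixed point and the same sign at the new fixed point of either expansion.

All of these statements are asymptotic in $\epsilon$, and neither expansion is controlled at $\epsilon=2$. In (I) the new fixed point is so close to the traceless one that higher orders might reverse their order and exchange their stability. The order in (II) is indeed the reverse one. We have also not studied the morphology, so the survival of $\kappa$ is not by itself a demonstration of mounds.

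In summary, the line of fixed points found at one loop for epitaxial growth with both quadratic non-linearities does not survive at two loops. We have obtained the flow along it in closed form and determined all perturbative fixed points in two expansions. The VLDS class is stable against the mounding term, with a very small correction exponent. Both expansions contain a second stable fixed point at which that term persists. On a two-dimensional substrate its exponents, Eq.~(\ref{eq:new}), differ from those of VLDS at leading order.

\begin{thebibliography}{99}
\bibitem{Villain} J.~Villain, J. Phys. I (France) \textbf{1}, 19 (1991).
\bibitem{LaiDasSarma} Z.-W.~Lai and S.~Das Sarma, Phys. Rev. Lett. \textbf{66}, 2348 (1991).
\bibitem{Krug} J.~Krug, Adv. Phys. \textbf{46}, 139 (1997).
\bibitem{SP} E.~Sherman and G.~Pruessner, \emph{Mounding in Epitaxial Surface Growth}, arXiv:1204.3017 (2012).
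\bibitem{Medina} E.~Medina, T.~Hwa, M.~Kardar, and Y.-C.~Zhang, Phys. Rev. A \textbf{39}, 3053 (1989).
\bibitem{SunGuoGrant} T.~Sun, H.~Guo, and M.~Grant, Phys. Rev. A \textbf{40}, 6763 (1989).
\bibitem{Janssen} H.~K.~Janssen, Phys. Rev. Lett. \textbf{78}, 1082 (1997).
\bibitem{Escudero} C.~Escudero, Phys. Rev. Lett. \textbf{101}, 196102 (2008).
\bibitem{EscuderoKorutcheva} C.~Escudero and E.~Korutcheva, J. Phys. A: Math. Theor. \textbf{45}, 125005 (2012).
\bibitem{Caballero} F.~Caballero, C.~Nardini, F.~van Wijland, and M.~E.~Cates, Phys. Rev. Lett. \textbf{121}, 020601 (2018). Up to a common normalisation, their couplings are $\lambda=\kappa/2-\lambda_{22}$ and $\zeta=\kappa$.
\bibitem{SkultetyHonkonen} V.~\v{S}kult\'ety and J.~Honkonen, \emph{Fixed $d$ Renormalization Group Analysis of Conserved Surface Roughening}, arXiv:2103.07761 (2021).
\bibitem{Orszag} S.~A.~Orszag, J. Fluid Mech. \textbf{41}, 363 (1970).
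\bibitem{Janssen76} H.-K.~Janssen, Z. Phys. B \textbf{23}, 377 (1976).
\bibitem{DeDominicis} C.~De Dominicis and L.~Peliti, Phys. Rev. B \textbf{18}, 353 (1978).
\end{thebibliography}

\end{document}
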